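\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\lam}{\lambda}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rhp}[theorem]{RH problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Real pole-free solutions of the Ising and higher string equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $(p,q)$ string equations of two-dimensional gravity. We prove that they have real solutions without poles on the real line, for all real values of the odd times, whenever $q$ is even, $p$ is coprime to $q$ and $\sin(p\pi/q)>0$. This was known for $q=2$. The range includes the Ising model and every unitary model $(p,p+1)$ with $p$ odd. For these unitary models we obtain a family of pole-free solutions with $(p^2-1)/4$ real parameters, and we show that each of them has the genus expansion as its asymptotic series. The solutions come from a $q\times q$ Riemann-Hilbert problem in which $q-1$ problems of Airy type on alternating half-lines are coupled through one constant jump matrix.
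\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

The double scaling limit of matrix models describes the $(p,q)$ minimal model coupled to two-dimensional gravity by the string equation $[Q,P]=\mathrm{const}$, where $Q$ and $P$ are ordinary differential operators of coprime orders $q$ and $p$, see \cite{Dou,DGZ}. The first non-trivial coefficient of $Q$ is a multiple of the second derivative of the free energy, and the sum over genera is a divergent series solution. A non-perturbative definition of the model asks for a true solution with this asymptotic series. It should be real, and it should have no real poles, since a pole is a zero of the partition function. Whether such solutions exist is a question that goes back to 1990.

For $q=2$ the string equations form the Painlev\'e~I hierarchy. Pure gravity, $p=3$, gives the Painlev\'e~I equation, all of whose real solutions have real poles. For $p=5$ a pole-free solution was found numerically by Br\'ezin, Marinari and Parisi \cite{BMP}. Its Stokes data were studied by Moore \cite{Moo}, and its existence for all real times was conjectured by Dubrovin \cite{Dub}. Claeys and Vanlessen \cite{CV} proved the conjecture, and Claeys \cite{Cla} extended the result to all $p\equiv1 \bmod 4$.

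The models $(p,2)$ with $p\geq5$ are not unitary. The unitary models are those with $q=p+1$, and the first one after pure gravity is the Ising model $(3,4)$. At the critical temperature and without magnetic field, its string equation \cite{BDKS,CGM,GM} is
\begin{equation}\label{ising}
U^3-UU''-\tfrac12(U')^2+\tfrac{2}{27}U''''=X,\qquad U(X)\sim X^{1/3}\quad\text{as }X\to+\infty .
\end{equation}
The large order analysis in \cite{EZ} indicates that the unitary genus expansions are not Borel summable, just as for pure gravity. In \cite{JMS} a non-singular Ising solution was computed numerically, but only after \eqref{ising} had been replaced by a different equation. Stokes data for general $(p,q)$ are discussed at a physical level in \cite{CIY}.

The closest rigorous work is recent. Hayford formulated a $3\times3$ Riemann-Hilbert (RH) problem for the $(3,4)$ equation and solved it in an asymptotic regime for special Stokes data \cite{Hay1,Hay2}. Duits, Hayford and Lee \cite{DHL} analyze the critical partition function of the underlying two-matrix model. To our knowledge, the existence of a real solution without real poles has not been proved for any string equation with $p,q\geq3$.

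The aim of this paper is to prove it for \eqref{ising}, and for all coprime $(p,q)$ with $q$ even and $\sin(p\pi/q)>0$. For the unitary models in this range we also prove that the solutions have the genus expansion. Thus the Ising model does not share the defect of pure gravity.

The method comes from the work of Delvaux, Kuijlaars and Zhang \cite{DKZ} on non-intersecting Brownian motions at a tacnode. They couple two Airy problems on opposite half-lines into a $4\times4$ RH problem. When all of its jumps are moved to the real axis, one constant triangular matrix remains. An off-diagonal block of this matrix is semidefinite, and together with Carlson's theorem this gives a vanishing lemma. For a large value of a parameter the two Airy problems separate again.

We apply this scheme to a chain of $q-1$ problems of Airy type, one for each pair of adjacent sheets of $\lam^{1/q}$. In contrast to \cite{DKZ}, neighboring problems share a column. We have to find couplings along the chain that are compatible with the exponents on both half-lines and with positivity, and to show that the vanishing of one column spreads along the whole chain. Vanishing lemmas are a classical tool \cite{Zho,DKMVZ1}. For self-adjoint operators of higher order with decaying coefficients they appear in \cite{BDT}.

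We make no claim about the pairs $(p,q)$ outside the stated range. We also do not show that our solutions are the only pole-free ones, and we do not determine their behavior at $-\infty$.

\section{Statement of results}

Section~\ref{sub:string} fixes the form of the string equations. Sections~\ref{sub:couplings} and \ref{sub:rhp} introduce the RH problem, and Sections~\ref{sub:polefree} and \ref{sub:unitary} contain the main theorems.

\subsection{The string equations}\label{sub:string}

Throughout the paper $p$ and $q$ are coprime positive integers with
\begin{equation}\label{pq}
q=2r\ \text{ even},\qquad \sin(p\pi/q)>0 .
\end{equation}
This holds in particular for every $p<q$ coprime to an even $q$. The number $n=p+q$ is odd. We use the times $t=(t_1,t_3,\ldots,t_{n-2})$, we write $x=t_1$, $\partial=\partial/\partial x$ and $t_n=1/n$, and we put
\[
\theta(z)=t_1z+t_3z^3+\cdots+t_nz^n .
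\]
Let $(\cdot)_+$ be the differential part of a pseudo-differential operator, and let
\begin{equation}\label{QP}
Q=\partial^q+u_2\partial^{q-2}+\cdots+u_q,\qquad
P=\sum_{q<m\leq n,\ m\text{ odd}} m\,t_m\,\big(Q^{(m-q)/q}\big)_+ .
\end{equation}
The string equation and the accompanying Gelfand-Dickey flows are
\begin{equation}\label{string}
[Q,P]=q,\qquad \frac{\partial Q}{\partial t_m}=\big[(Q^{m/q})_+,Q\big],\quad m=1,3,\ldots,n-2 .
\end{equation}
The value of the constant in the first equation is a normalization.

\subsection{Sheets and couplings}\label{sub:couplings}

Put $\gamma_j=\pi-j\pi/q$. For $\lam\in\C\setminus\R$ and $j=1,\ldots,q$, let $z_j(\lam)$ be the root of $z^q=\lam$ with $\gamma_j<|\arg z|<\gamma_{j-1}$. Then
\begin{equation}\label{zsym}
z_j(\bar\lam)=\overline{z_j(\lam)},\qquad z_{q+1-j}=-z_j .
\end{equation}
The functions $z_j$ and $z_{j+1}$ are continuations of each other across the half-line
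\[
\Sigma_j=(-1)^j\R^+,\qquad j=1,\ldots,q-1 .
\]
The points $(-1)^jz_j$ and $\lam$ lie in the same half-plane. So we can use the principal square root to define
\[
\rho_j=\Big(\frac{(-1)^jz_j}{q\lam}\Big)^{1/2},\qquad
V=\big(\rho_jz_j^{k-1}\big)_{k,j=1}^q,\qquad
\Theta=\diag(\theta_1,\ldots,\theta_q),\quad \theta_j=\theta(z_j).
\]

We turn $1,\ldots,q$ into the vertices of a directed chain. Edge number $j$ joins $j$ and $j+1$. It points from $j$ to $j+1$ if $\sin(nj\pi/q)<0$, and from $j+1$ to $j$ otherwise. These sines are non-zero because $\gcd(n,q)=1$. We denote the tail of edge $j$ by $j'$ and its head by $j''$.

With $E_{k,l}$ the elementary matrices, we put
\[
c_j=(-1)^j i,\qquad \Omega=\sum_{j=1}^q(-1)^jE_{j,q+1-j},
\]
so that $\Omega^T=\Omega^{-1}=-\Omega$. Let $\Pi$ be the coordinate projection onto whichever of the halves $\{1,\ldots,r\}$ and $\{r+1,\ldots,q\}$ contains the tail $r'$ of the middle edge.

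\begin{definition}\label{def:coupling}
A \emph{coupling} is a $q\times q$ matrix $J$ such that
\begin{enumerate}
\item[(a)] $J_{k,k}=1$, and for $k\neq l$ we have $J_{k,l}=0$ unless there is a directed path from $k$ to $l$;
\item[(b)] $J_{j',j''}=c_j$ for $j=1,\ldots,q-1$;
\item[(c)] $\bar J=J^{-1}$ and $J\Omega J^T=\Omega$.
\end{enumerate}
By (c) we have $J\Omega=\Omega J^*$, where $J^*=\bar J^T$. Hence
\[
B=i\,\Pi J\Omega\Pi
\]
is Hermitian. The coupling is \emph{positive} if $B$ is semidefinite, of either sign.
\end{definition}

\begin{lemma}\label{lem:couplings}
Positive couplings exist. If $p=q-1$, then the couplings form a real manifold of dimension $r(r-1)$, and the positive ones contain a non-empty open subset of it.
\end{lemma}

\begin{proof}
Let $N_j=(-1)^jE_{j',j''}$. According to the direction of the edge, $N_j\Omega$ is $-E_{j,q-j}$ or $E_{j+1,q+1-j}$. The edges $j$ and $q-j$ have the same direction because $n$ is odd. Therefore
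\begin{equation}\label{Nsym}
(N_j\Omega)^T=N_{q-j}\Omega .
\end{equation}
If $N$ is real and $N\Omega$ is symmetric, then $e^{iN}$ satisfies (c). It follows that
\[
J=S(I+iN_r)S,\qquad S=\exp\Big(\frac i2\sum_{j\neq r}N_j\Big),
\]
is a coupling. The matrix $S$ commutes with $\Pi$, and $S\Omega=\Omega S^*$ and $\Pi\Omega\Pi=0$. Thus $B=\pm SE_{r',r'}S^*$, which is semidefinite.

If $p=q-1$, then $\sin(nj\pi/q)=-\sin(j\pi/q)$ and all edges point from $j$ to $j+1$. The couplings are the matrices $e^{iN}$ with $N$ real and strictly upper triangular, $N\Omega$ symmetric and $N_{j,j+1}=(-1)^j$. This leaves $r^2-r$ free entries. The coupling $S(I+i\Pi\Omega)S$ has $B=S\Pi S^*$, which is positive definite on the range of $\Pi$. That is an open condition.
\end{proof}

\subsection{A $q\times q$ Riemann-Hilbert problem}\label{sub:rhp}

Let $\Gamma^+$ be the two rays from the origin that make an angle $q\pi/(2n)$ with $\R^+$, and let $\Gamma^-=-\Gamma^+$. We orient $\Gamma=\R\cup\Gamma^+\cup\Gamma^-$ from left to right. The four sectors between $\R^\pm$ and $\Gamma^\pm$ are called the lenses. Put
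\[
L_\pm=I+\sum_{j:\ \Sigma_j=\R^\pm}c_j^{-1}E_{j'',j'} .
\]

\begin{rhp}\label{rhp:Psi}
Given a coupling $J$, we look for a $q\times q$ matrix-valued function $\Psi$ such that
\begin{enumerate}
\item[\rm(1)] $\Psi$ is analytic in $\C\setminus\Gamma$ and bounded near $0$.
\item[\rm(2)] $\Psi$ has continuous boundary values $\Psi_+$ from above and $\Psi_-$ from below, and $\Psi_+=\Psi_-J_\Psi$ with
\[
J_\Psi=L_\pm\ \text{ on }\Gamma^\pm,\qquad J_\Psi=L_\pm^{-1}JL_\pm^{-1}\ \text{ on }\R^\pm .
\]
\item[\rm(3)] $\Psi(\lam)=(I+O(1/\lam))V(\lam)e^{\Theta(\lam)}$ as $\lam\to\infty$.
\end{enumerate}
\end{rhp}

\begin{remark}\label{rem:closing}
Multiply $\Psi$ on the right by $L_\pm$ in the upper lenses and by $L_\pm^{-1}$ in the lower lenses. We call this \emph{closing the lenses}. The result is analytic in $\C\setminus\R$ and has the constant jump $J$ on all of $\R$. In particular the restriction of $\Psi$ to any sector extends to an entire function.
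\end{remark}

\begin{theorem}[Solvability]\label{thm:solv}
Let $J$ be a positive coupling. Then RH problem~{\rm\ref{rhp:Psi}} has a unique solution for every real $t$.
\end{theorem}

Theorem~\ref{thm:solv} is proved in Section~\ref{sec:solv}.

\subsection{Pole-free solutions}\label{sub:polefree}

Let $\psi=(\psi_1,\ldots,\psi_q)$ be the first row of $\Psi$. Our main theorem is the following.

\begin{theorem}[Pole-free solutions]\label{thm:main}
Assume \eqref{pq} and let $J$ be a positive coupling. There is a unique operator $Q$ of the form \eqref{QP} with $Q\psi=\lam\psi$. It is formally self-adjoint and satisfies \eqref{string}. Its coefficients are real, and they are real analytic functions of $t$ on all of $\R^{(n-1)/2}$. For fixed $t_3,\ldots,t_{n-2}$, different positive couplings give different operators.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:lax}. For $q=2$ there is only one coupling and \eqref{pq} means $p\equiv1\bmod4$. That case is the existence result of \cite{CV,Cla}.

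\subsection{The unitary models}\label{sub:unitary}

Let $C_k$ be the monic Chebyshev polynomial, defined by $C_k(2\cos\beta)=2\cos k\beta$. At genus zero the unitary models are described by the pair $(C_q,C_p)$, see \cite{DGZ,EZ}.

\begin{theorem}[Genus expansion]\label{thm:genus}
Let $p=q-1$ and $t_3=\cdots=t_{n-2}=0$, and let $Q$ be as in Theorem~{\rm\ref{thm:main}}. Put
\begin{equation}\label{scaling}
s=x^{1/(2p)},\qquad \Lambda=s^n=x^{1+1/(2p)} .
\end{equation}
As $x\to+\infty$ we have asymptotic expansions
\[
u_k\sim s^k\sum_{l\geq0}u_{k,l}\Lambda^{-l},\qquad\text{where}\quad
\zeta^q+\sum_{k=2}^q u_{k,0}\,\zeta^{q-k}=C_q(\zeta).
\]
They can be differentiated term by term. The numbers $u_{k,l}$ do not depend on $J$, and they vanish if $k+l$ is odd. In particular, for certain constants $b_g$,
\[
-\frac{u_2(x)}{q}\sim x^{1/p}\Big(1+\sum_{g\geq1}b_g\,x^{-g(2+1/p)}\Big).
\]
\end{theorem}

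By Lemma~\ref{lem:couplings} these solutions depend on $r(r-1)=(p^2-1)/4$ real parameters. For $(p,q)=(3,4)$ the couplings and the non-zero blocks of their matrices $B$ are
\begin{equation}\label{Jising}
J=\begin{pmatrix}1&-i&\frac12+i\alpha&-i\beta\\0&1&i&\frac12-i\alpha\\0&0&1&-i\\0&0&0&1\end{pmatrix},
\qquad
\begin{pmatrix}\beta&\alpha-\frac i2\\ \alpha+\frac i2&1\end{pmatrix},
\qquad \alpha,\beta\in\R .
\end{equation}

\begin{corollary}[Ising model]\label{cor:ising}
For all real $\alpha,\beta$ with $\beta\geq\alpha^2+\frac14$, the problem \eqref{ising} has a real solution $U_{\alpha,\beta}$ without poles on $\R$. These solutions are pairwise distinct. As $X\to+\infty$ they share an asymptotic expansion of the form $X^{1/3}(1+\sum_{g\geq1}\tilde b_gX^{-7g/3})$.
\end{corollary}

Theorem~\ref{thm:genus} and Corollary~\ref{cor:ising} are proved in Section~\ref{sec:proofs}.

\subsection{About the proofs}

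Part~I treats all pairs \eqref{pq}. It contains the vanishing lemma and the Lax pair. Part~II treats $p=q-1$ by the Deift-Zhou steepest descent method \cite{DZ}. Positivity of the coupling enters only through the vanishing lemma.

We use two standard facts. The first is the small norm theory of RH problems, with its asymptotic expansions \cite{DZ,DKMVZ2}. The second is Birkhoff's factorization theorem \cite{CG}. It says that a matrix $F$ which is analytic and invertible for $\varrho<|\lam|<\infty$ can be written as
\begin{equation}\label{birkhoff}
F=F_\infty\diag(\lam^{k_1},\ldots,\lam^{k_q})F_0 .
\end{equation}
Here $F_0$ is entire and invertible, $F_\infty$ is analytic and invertible for $\varrho<|\lam|\leq\infty$, and the integers $k_l$ add up to the winding number of $\det F$. If all $k_l$ are zero, the same holds for nearby $F$, and the factors normalized by $F_\infty(\infty)=I$ depend analytically on $F$.

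The letter $c$ without an index stands for a positive constant.

\part{Analysis of the Riemann-Hilbert problem for $\Psi$}

\section{Proof of Theorem~\ref{thm:solv}}\label{sec:solv}

We first compare the exponents. Let $t$ be real, and suppose that $\lam$ makes the angle $q\delta\in[0,\pi]$ with $\Sigma_j$. Then $|\arg z_j|=\gamma_j+\delta$ and $|\arg z_{j+1}|=\gamma_j-\delta$, so that
\begin{equation}\label{difference}
\Re(\theta_{j+1}-\theta_j)=2\sum_{m\text{ odd}}t_m|\lam|^{m/q}\sin(mj\pi/q)\sin(m\delta).
\end{equation}

\begin{lemma}\label{lem:exponents}
The following hold for large $|\lam|$.
\begin{enumerate}
\item[\rm(a)] In the two lenses along $\Sigma_j$ we have $\Re(\theta_{j'}-\theta_{j''})\geq c\,\delta|\lam|^{n/q}$.
\item[\rm(b)] Let $\Sigma$ be $\R^+$ or $\R^-$. Suppose there is a directed path from $k$ to $l\neq k$ which does not consist of a single edge $j$ with $\Sigma_j=\Sigma$. Then $\Re(\theta_l-\theta_k)\geq c|\lam|^{n/q}$ in a thin sector around $\Sigma$.
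\end{enumerate}
\end{lemma}

\begin{proof}
In the lenses $0\leq\delta\leq\pi/(2n)$. There $\sin(n\delta)\geq2n\delta/\pi$ and $|\sin(m\delta)|\leq m\delta$, so the term $m=n$ dominates \eqref{difference}. This gives (a).

For (b) we look at the term $m=n$ on $\Sigma$. An edge with $\Sigma_j=\Sigma$ has $\delta=0$ and contributes nothing. Any other edge has $\delta=\pi/q$. Since $\sin(n\pi/q)=-\sin(p\pi/q)<0$, it gives $\Re(\theta_{j''}-\theta_{j'})\geq c|\lam|^{n/q}$. The two kinds of edges alternate, so the path contains one of the second kind. The estimate extends to a thin sector by continuity of the leading term.
\end{proof}

\subsection*{Step 1: A solution near infinity}

On $\Sigma_j$ the principal square roots satisfy $\rho_{j,+}=c_j\rho_{j+1,-}$ and $\rho_{j+1,+}=c_j\rho_{j,-}$. The first and last columns of $V$ have no jump on $\R^+$. Put
\begin{equation}\label{J0}
J^0_\pm=I+\sum_{j:\ \Sigma_j=\R^\pm}c_jE_{j',j''} .
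\end{equation}
Since $c_j^2=-1$, we have
\[
\begin{pmatrix}1&c_j\\0&1\end{pmatrix}
=\begin{pmatrix}1&0\\c_j^{-1}&1\end{pmatrix}
\begin{pmatrix}0&c_j\\c_j&0\end{pmatrix}
\begin{pmatrix}1&0\\c_j^{-1}&1\end{pmatrix}.
\]
Hence both $V$ and $Ve^\Theta$ have the jump $L_\pm^{-1}J^0_\pm L_\pm^{-1}$ on $\R^\pm$. Vandermonde's formula gives $(\det V)^2=\pm1$. The jumps have determinant one and $\Theta$ has trace zero, so $\det(Ve^\Theta)$ is a non-zero constant. Uniqueness of $\Psi$ now follows from Liouville's theorem.

Conditions (2) and (3) say that $R=\Psi e^{-\Theta}V^{-1}$ tends to $I$ and has the jump
\[
V_-e^{\Theta_-}J_\Psi e^{-\Theta_+}V_+^{-1}=I+O\big(e^{-c|\lam|^{n/q}}\big).
\]
On $\Gamma^\pm$ this estimate is Lemma~\ref{lem:exponents}(a). On $\R^\pm$ it is Lemma~\ref{lem:exponents}(b) applied to the entries of $J-J^0_\pm$, because $L_\pm$ only mixes indices whose exponents have equal real parts there. The estimate is governed by the term $z^n/n$ of $\theta$, so it persists in a complex neighborhood of the given $t$.

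We keep this jump for $|\lam|>\varrho/2$ and replace it by $I$ elsewhere. For large $\varrho$ this is a small norm problem. Its solution $R^\infty$ is close to $I$ for $|\lam|>\varrho$, is analytic in $t$, and has an asymptotic expansion in powers of $1/\lam$. The jumps are analytic and the rays can be turned slightly. So the expansion holds in slightly enlarged sectors, and it can be differentiated in $\lam$ and $t$. The matrix $\Psi^\infty=R^\infty Ve^\Theta$ satisfies (2) and (3) for $|\lam|>\varrho$.

\subsection*{Step 2: Reduction to the homogeneous problem}

By Remark~\ref{rem:closing} there is a piecewise constant matrix $\Psi^0$ with determinant one and jumps $J_\Psi$. It is obtained by opening the lenses in the function that equals $J$ above $\R$ and $I$ below $\R$.

The matrix $F=\Psi^\infty(\Psi^0)^{-1}$ is analytic and invertible for $|\lam|>\varrho$, and $\det F$ has a non-zero limit at infinity. Thus $\sum k_l=0$ in \eqref{birkhoff}, and
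\[
F_0\Psi^0=\diag(\lam^{-k_1},\ldots,\lam^{-k_q})F_\infty^{-1}\Psi^\infty .
\]
If the $k_l$ are not all zero, then one of them is positive. The corresponding row of $F_0\Psi^0$ is then a non-zero row vector $f$ which satisfies (1), (2) and
\begin{equation}\label{homog}
f(\lam)=O(1/\lam)V(\lam)e^{\Theta(\lam)},\qquad \lam\to\infty .
\end{equation}
We exclude this in Step~3. Then $\Psi=F_0\Psi^0$, normalized by $F_\infty(\infty)=I$, solves RH problem~\ref{rhp:Psi}. It is analytic in $t$ near every real point, and $R=F_\infty^{-1}R^\infty$ has a differentiable expansion in powers of $1/\lam$.

\subsection*{Step 3: The vanishing lemma}

Let $t$ be real and let $f$ satisfy (1), (2) and \eqref{homog}. Closing the lenses gives a row vector $y$ which is analytic in $\C\setminus\R$ and continuous up to $\R$ from both sides. The entries of $V$ are $O(|\lam|^{(q-1)/(2q)})$. Using Lemma~\ref{lem:exponents}(a) in the lenses, we get
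\begin{equation}\label{ybounds}
y_+=y_-J\ \text{ on }\R,\qquad
y_j\,e^{-\theta_j}=O\big(|\lam|^{-\frac12-\frac1{2q}}\big)\ \text{ as }\lam\to\infty ,
\end{equation}
uniformly in both half-planes. We must show that $y=0$.

\begin{lemma}\label{lem:carlson}
\begin{enumerate}
\item[\rm(a)] Let $\varphi$ be analytic in an open half-plane with $0$ on its boundary, and bounded and continuous on the closure. If $\varphi=O(e^{-c|\lam|^{n/q}})$ along a ray from $0$ inside the half-plane, then $\varphi=0$.
\item[\rm(b)] Let $h_1,\ldots,h_q$ be analytic in the upper or the lower half-plane and continuous up to $\R$, with each $h_je^{-\theta_j}$ bounded. If $\sum h_j=0$, then every $h_j$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is a form of Carlson's theorem. We may take the upper half-plane. Let $a>0$. The function $\varphi(\lam)e^{-ia\lam}$ has exponential type. It is bounded on $\R$, and also on the ray because $n>q$. The Phragm\'en-Lindel\"of theorem, applied on both sides of the ray, shows that it is bounded. It is therefore bounded by $\sup_\R|\varphi|$. Now let $a\to\infty$.

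(b) The numbers $z_j^n$ are distinct because $\gcd(n,q)=1$. Choose a ray on which their real parts are distinct. Suppose that some $h_j$ are non-zero, and take among these the index $j$ with the largest $\Re z_j^n$. Then $h_je^{-\theta_j}=-\sum_{k\neq j}h_ke^{-\theta_j}$ satisfies the hypothesis of (a), a contradiction.
\end{proof}

\begin{lemma}\label{lem:spread}
If one component of $y$ vanishes in one half-plane, then $y=0$.
\end{lemma}

\begin{proof}
Suppose that $y_k=0$ in the upper half-plane. Then $\sum_ly_lJ_{l,k}=0$ in the lower one. By Lemma~\ref{lem:carlson}(b), $y_l=0$ there whenever $J_{l,k}\neq0$. The same argument with $J^{-1}$ leads from the lower to the upper half-plane. So the set $Z$ of vanishing components is the same in both half-planes, and $j''\in Z$ implies $j'\in Z$.

Conversely, suppose that $j'\in Z$. The function $\varphi=y_{j''}e^{-\theta_{j''}}$ is bounded in the upper half-plane. Its continuation across $\Sigma_j$ is
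\[
\varphi=e^{-\theta_{j'}}\sum_{l\neq j'}y_lJ_{l,j''} .
\]
Edge $j$ is the only edge at $j''$ whose half-line is $\Sigma_j$. By Lemma~\ref{lem:exponents}, every $l$ that contributes to the sum satisfies
\[
\Re\theta_l\leq\Re\theta_{j''}\leq\Re\theta_{j'}-c\,\delta|\lam|^{n/q}
\]
for large $\lam$ in a thin sector below $\Sigma_j$. Hence $\varphi$ is bounded in a slightly rotated half-plane, and it decays as in Lemma~\ref{lem:carlson}(a) along a ray inside it. Thus $j''\in Z$. The chain is connected, so $Z=\{1,\ldots,q\}$.
\end{proof}

By \eqref{zsym} and because $\theta$ is real and odd, $\overline{\theta_{q+1-j}(\bar\lam)}=-\theta_j(\lam)$. So \eqref{ybounds} shows that $y_j(\lam)\overline{y_{q+1-j}(\bar\lam)}$ is analytic and $O(|\lam|^{-1-1/q})$ in the upper half-plane. Cauchy's theorem gives
\[
\int_\R y_+A\,y_-^*\,d\lam=0\qquad\text{for every constant antidiagonal matrix }A .
\]
We take this identity for $A=\Omega\Pi$ and add the complex conjugate of the identity for $A=\Pi\Omega$. With $y_+=y_-J$ we find
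\begin{equation}\label{energy}
\int_\R y_-\big(J\Omega\Pi-\Omega\Pi J^*\big)y_-^*\,d\lam=0 .
\end{equation}

No edge enters the half of the chain that contains $r'$. Hence $J\Pi=\Pi J\Pi$ and $\Pi J^*=\Pi J^*\Pi$. Also $\Omega\Pi=(I-\Pi)\Omega$ and $\Omega J^*=J\Omega$. Therefore $\Omega\Pi J^*=(I-\Pi)J\Omega\Pi$, and the matrix in \eqref{energy} is $\Pi J\Omega\Pi=-iB$.

Since $B$ is semidefinite, $y_-B=0$ on $\R$, and so $yB=0$ in the lower half-plane. Definition~\ref{def:coupling}(b) gives $B_{r',r'}=\pm1$. Lemma~\ref{lem:carlson}(b), applied to column $r'$ of $yB$, shows that $y_{r'}=0$ in the lower half-plane. By Lemma~\ref{lem:spread} we have $y=0$. This proves Theorem~\ref{thm:solv}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:lax}

We follow the usual route from a Baker function to its operators, see \cite{DJKM,Dic}.

\subsection{Lax pair equations}

Let $\mathcal W$ be the space of row vectors $f$ that satisfy (1) and (2) of RH problem~\ref{rhp:Psi} and for which $fe^{-\Theta}$ grows at most polynomially.

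\begin{lemma}\label{lem:W}
For each $f\in\mathcal W$ there is a formal Laurent series $\hat f(z)$ in $1/z$ such that $f_j\sim\rho_j\hat f(z_j)e^{\theta_j}$ for all $j$. If $\hat f=O(1/z)$, then $f=0$.
\end{lemma}

\begin{proof}
By Liouville's theorem $f\Psi^{-1}=(\pi_1,\ldots,\pi_q)$ is a row of polynomials. Since $\Psi=RVe^\Theta$, we can take
\[
\hat f(z)=\sum_{k,l}\pi_k(z^q)R_{k,l}(z^q)z^{l-1}=\sum_k\pi_k(z^q)\big(z^{k-1}+O(1/z)\big),
\]
where $R$ stands for its expansion. The non-zero terms of the last sum have non-negative degrees which are distinct modulo $q$. So they cannot cancel.
\end{proof}

The jumps do not depend on $\lam$ or $t$. By Remark~\ref{rem:closing} and Step~2, $\lam\psi$ and all derivatives of $\psi$ in $\lam$ and $t$ belong to $\mathcal W$. Write $\hat\psi=1+\sum_{k\geq1}w_kz^{-k}$. The $w_k$ are analytic in $t$ near every real point. Put
\[
W=1+\sum_{k\geq1}w_k\partial^{-k},\qquad \mathcal L=W\partial W^{-1}=\partial+O(\partial^{-1}).
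\]
For $m\geq0$, the series of $(\mathcal L^m)_+\psi$ is $z^m\hat\psi+O(1/z)$. The series of $\lam\psi$, $\partial\psi/\partial t_m$ and $q\,\partial\psi/\partial\lam$ are
\[
z^q\hat\psi,\qquad z^m\hat\psi+O(1/z),\qquad z^{1-q}\theta'(z)\hat\psi+O(1/z).
\]
Lemma~\ref{lem:W} therefore gives
\begin{equation}\label{lax}
\lam\psi=(\mathcal L^q)_+\psi,\qquad
\frac{\partial\psi}{\partial t_m}=(\mathcal L^m)_+\psi,\qquad
q\frac{\partial\psi}{\partial\lam}=\sum_{m>q}m\,t_m(\mathcal L^{m-q})_+\psi .
\end{equation}
At the level of series, the first equation says that $\mathcal L^q=(\mathcal L^q)_+$. Hence $Q=\mathcal L^q$ has the form \eqref{QP}, its coefficients are analytic near every real $t$, and the last equation reads $q\,\partial\psi/\partial\lam=P\psi$.

\subsection{Compatibility}

A differential operator that is independent of $\lam$ and annihilates $\psi$ is zero, since the series of $\partial^k\psi$ starts with $z^k$. This gives the uniqueness of $Q$. Differentiating $Q\psi=\lam\psi$ in $\lam$, we obtain
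\[
QP\psi=q\psi+\lam P\psi=q\psi+PQ\psi ,
\]
so $[Q,P]=q$. Differentiating in $t_m$ gives the flows in \eqref{string}.

\subsection{Symmetry properties}

We have $\bar J_\Psi=J_\Psi^{-1}$ on all of $\Gamma$. By \eqref{zsym} and uniqueness, $\overline{\Psi(\bar\lam)}=\Psi(\lam)$. So the $w_k$ and the coefficients of $Q$ are real.

By \eqref{Nsym} and $\Omega^T=\Omega^{-1}$ we have $L_\pm\Omega L_\pm^T=\Omega$, and hence $J_\Psi\Omega J_\Psi^T=\Omega$. For $f\in\mathcal W$ the function $f\Omega\psi^T$ is therefore a polynomial in $\lam$. Since $\rho_{q+1-j}=\rho_j$, its expansion is
\[
\sum_{j=1}^q\frac{\hat f(z_j)\hat\psi(-z_j)}{qz_j^{q-1}} .
\]
The coefficient of $1/\lam$ here equals the coefficient of $1/z$ in $\hat f(z)\hat\psi(-z)$, which must thus be zero.

We use this for $f=\partial^k\psi$, together with the identity $\res_z(A_1e^{xz})(A_2e^{-xz})=\res_\partial A_1A_2^\dagger$ for pseudo-differential operators \cite{Dic}. Here $\dagger$ is the formal adjoint, and the residues are the coefficients of $z^{-1}$ and $\partial^{-1}$. We get $\res_\partial\partial^kWW^\dagger=0$ for all $k\geq0$. Hence $WW^\dagger=1$, $\mathcal L^\dagger=-\mathcal L$ and $Q^\dagger=Q$.

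\subsection{Dependence on the coupling}

Suppose that $J$ and $\tilde J$ give the same $Q$ for all $x$. Let $y$ and $\tilde y$ be the two first rows with the lenses closed. Their Wronskians in $x$ are not identically zero, by their behavior for large $\lam$. In the upper half-plane both are therefore bases of the solution space of $Qy=\lam y$, $q\,\partial y/\partial\lam=Py$. So $\tilde y=yA$ with a constant matrix $A$.

We apply Lemma~\ref{lem:carlson}(b) with $h_l=A_{l,k}y_l$ for $l\neq k$ and $h_k=A_{k,k}y_k-\tilde y_k$. It shows that $A$ is diagonal, and the normalization at infinity gives $A=I$. In the same way $\tilde y=y$ in the lower half-plane. Then $y_-J=y_-\tilde J$, and so $J=\tilde J$. This completes the proof of Theorem~\ref{thm:main}. \qed

\part{The unitary models}

In this part $p=q-1$, $n=2q-1$, $t_3=\cdots=t_{n-2}=0$ and $x>0$. All edges point from $j$ to $j+1$, so $J$ is upper triangular. With $s$ and $\Lambda$ from \eqref{scaling} we put $\lam=s^q\mu$. Note that $\theta(sz)=\Lambda(z^n/n+z)$.

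\section{Steepest descent analysis for $x\to+\infty$}\label{sec:descent}

\subsection{The $g$-functions}

For $-2<\mu<2$, let $\zeta_1<\cdots<\zeta_q$ be the roots of $C_q(\zeta)=\mu$. They continue analytically to $\mathcal D=\C\setminus((-\infty,-2]\cup[2,\infty))$. We define
\[
g(\zeta)=\frac{C_n(\zeta)}{n}+\zeta,\qquad g_j=g(\zeta_j),\qquad G=\diag(g_1,\ldots,g_q).
\]
The relation $(-1)^j\mu=2\cos(q\delta)$ maps the strip $0<\Re\delta<\pi/q$ conformally onto $\mathcal D$. In this variable $\zeta_j=2\cos(\gamma_j+\delta)$ and $\zeta_{j+1}=2\cos(\gamma_j-\delta)$. So $\Re\zeta_j<\Re\zeta_{j+1}$ in $\mathcal D$, and the two functions are exchanged across the cut $(-1)^j[2,\infty)$. Since $\sin(n\gamma_j)=-\sin\gamma_j$, we have
\begin{equation}\label{gdiff}
g_{j+1}-g_j=4\sin(j\pi/q)\,h(\delta),\qquad h(\delta)=\sin\delta-\frac{\sin n\delta}{n} .
\end{equation}

If $\zeta=v+v^{-1}$ and $z^q=v^q+v^{-q}$ with $z\sim v\to\infty$, then $z^n=v^n+O(1/v)$. In view of the ordering by real parts, this gives
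\begin{equation}\label{ginfty}
\zeta_j=z_j+O(1/z_j),\qquad g_j=\frac{z_j^n}{n}+z_j+O(1/z_j),\qquad z_j=z_j(\mu),\quad\mu\to\infty .
\end{equation}

\begin{lemma}\label{lem:signs}
\begin{enumerate}
\item[\rm(a)] The function $\Re(g_{j+1}-g_j)$ is zero on $(-1)^j[2,\infty)$. It is positive on the rest of $\R$, and there it is at least $c|\mu|^{n/q}$ for large $|\mu|$.
\item[\rm(b)] There are two curves $\tilde\Gamma^\pm$ from $\pm2$, one in each half-plane, which coincide with $\Gamma^\pm$ near infinity and have the following property for all $j$ with $(-1)^j=\pm1$. On these curves $\Re(g_{j+1}-g_j)<0$, it is at most $-c|\mu|^{n/q}$ for large $|\mu|$, and $g_{j+1}-g_j$ is real near $\pm2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\delta=a+ib$ we have
\[
\Re h=\sin a\cosh b-\tfrac1n\sin(na)\cosh(nb).
\]
This is zero for $a=0$. It is positive for $b=0$ and $0<a\leq\pi/q$, since then $|\sin na|<n\sin a$. For $a=\pi/q$ it equals $\sin(\pi/q)(\cosh b+\frac1n\cosh nb)$. As $|\mu|\sim e^{q|b|}$, this proves (a).

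For $0<a<\pi/n$ the inequality $\Re h<0$ means $\cosh(nb)/\cosh b>n\sin a/\sin(na)$. It holds precisely for $|b|>b_0(a)$, where $b_0$ is continuous and $b_0(a)\sim a/\sqrt3$ as $a\to0$. We have $h(\delta)=\frac{n^2-1}{6}\delta^3(1+O(\delta^2))$. So this region contains the two arcs near $\delta=0$ on which $h$ is negative, since they have $|b|\sim\sqrt3\,a$. It also contains the far parts of $\Gamma^\pm$, where $a\to\pi/(2n)$. We join these pieces inside the region. The variable $\delta$ depends only on the parity of $j$, so (b) follows.
\end{proof}

\subsection{First transformation: Moving the lenses}

Let $\tilde\Gamma=\R\cup\tilde\Gamma^+\cup\tilde\Gamma^-$, with the $+$ side above, and put
\[
\tilde J=J\ \text{ on }(-2,2),\qquad
\tilde J=L_\pm^{-1}JL_\pm^{-1}\ \text{ on }\pm(2,\infty),\qquad
\tilde J=L_\pm\ \text{ on }\tilde\Gamma^\pm .
\]
If a function has the jumps $\tilde J$, then closing its lenses leaves the jump $J$ on $\R$. Opening them again along $\Gamma^\pm$ produces the jumps $J_\Psi$. This changes the function only in a bounded set. We may therefore work with $\tilde J$.

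\subsection{Global parametrix}

Let $\sigma_j=((-1)^jC_q'(\zeta_j))^{-1/2}$ be analytic in $\mathcal D$ and positive on $(-2,2)$, and put
\[
M=\big(\sigma_j\zeta_j^{k-1}\big)_{k,j=1}^q .
\]
As for $V$, the determinant is a non-zero constant. Let $(-1)^j=\pm1$. Near $\mu=\pm2$ the functions $\sigma_j$ and $\sigma_{j+1}$ are asymptotic to the same positive multiple of $(2\mp\mu)^{-1/4}$. Hence $\sigma_{j,+}=c_j\sigma_{j+1,-}$ and $\sigma_{j+1,+}=c_j\sigma_{j,-}$ on the cut. So $M$ has the jump $L_\pm^{-1}J^0_\pm L_\pm^{-1}$ on $\pm(2,\infty)$, just as $V$ does.

By \eqref{ginfty}, $\sigma_j/\rho_j$ tends to $1$ or $-1$ in each half-plane. For $j=q$ the limit is $1$, since both functions are positive for $\mu>2$. The common jumps carry this sign to all $j$. Thus
\begin{equation}\label{sigmainfty}
\sigma_j(\mu)=\rho_j(\mu)\big(1+O(1/z_j)\big),\qquad\mu\to\infty .
\end{equation}

\subsection{Second transformation: Normalization at infinity}

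We write a matrix with the jumps $\tilde J$ as $Te^{\Lambda G}$, and we ask for the following.

\begin{rhp}\label{rhp:T}
\ \begin{enumerate}
\item[\rm(1)] $T$ is analytic in $\C\setminus\tilde\Gamma$ and bounded near $\pm2$.
\item[\rm(2)] $T_+=T_-e^{\Lambda G_-}\tilde Je^{-\Lambda G_+}$ on $\tilde\Gamma$.
\item[\rm(3)] $T(\mu)=(I+O(1/\mu))M(\mu)$ as $\mu\to\infty$.
\end{enumerate}
\end{rhp}

By Lemma~\ref{lem:signs}, outside small fixed disks around $\pm2$ the jump of $T$ differs from that of $M$ by $O(e^{-c\Lambda(1+|\mu|)})$.

\subsection{Local parametrices}

Consider the disk around $\pm2$ and an index $j$ with $(-1)^j=\pm1$. Put
\[
\xi=\tfrac12\Lambda(g_{j+1}-g_j),\qquad w=(\tfrac32\xi)^{2/3} .
\]
By \eqref{gdiff}, $w$ is a conformal coordinate in the disk and is positive on $(-2,2)$. Let $\epsilon$ be the sign of $\Im\mu$. Outside the lenses we set
\[
\Phi_j=\begin{pmatrix}\Ai(w)&\frac12(\Bi(w)+\epsilon c_j\Ai(w))\\[2pt]
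\Ai'(w)&\frac12(\Bi'(w)+\epsilon c_j\Ai'(w))\end{pmatrix}.
\]
Inside the lenses we multiply this on the right by $\left(\begin{smallmatrix}1&0\\-\epsilon/c_j&1\end{smallmatrix}\right)$. Define
\[
\Delta_j=\sqrt\pi\begin{pmatrix}1&-1\\1&1\end{pmatrix}
\begin{pmatrix}w^{1/4}&0\\0&w^{-1/4}\end{pmatrix}\Phi_j
\begin{pmatrix}e^{\xi}&0\\0&e^{-\xi}\end{pmatrix}.
\]
Let $\Delta$ be block diagonal, with the blocks $\Delta_j$ in rows and columns $j,j+1$ and with ones in the remaining diagonal places. The local parametrix is $M\Delta$.

If $M_j$ is column $j$ of $M$, then $(M_j+M_{j+1})w^{1/4}$ and $(M_{j+1}-M_j)w^{-1/4}$ are analytic in the disk, and so is $g_j+g_{j+1}$. Hence $M\Delta$ has the jumps of $T$ with $J$ replaced by $J^0_\pm$. This matrix and its inverse are bounded by a power of $\Lambda$.

The entries of $J-J^0_\pm$ lie above the diagonal blocks. At $\mu=\pm2$ the values $g_k$ increase strictly from one block to the next. So these entries contribute $O(e^{-c\Lambda})$ if the disk is small.

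On the boundary of the disk the asymptotic series of the Airy functions give
\begin{equation}\label{airy}
\Delta_j\sim\frac12\begin{pmatrix}a(-\xi)+b(-\xi)&a(\xi)-b(\xi)\\a(-\xi)-b(-\xi)&a(\xi)+b(\xi)\end{pmatrix}.
\end{equation}
Here $a$ and $b$ are the power series in $1/\xi$, with constant term $1$, in the expansions of $\Bi$ and $\Bi'$.

\subsection{Final transformation}

Put $\mathcal R=T(M\Delta)^{-1}$ in the disks and $\mathcal R=TM^{-1}$ elsewhere. On the two circles, oriented clockwise, $\mathcal R$ has the jump $M\Delta M^{-1}=I+O(1/\Lambda)$, with a complete expansion in $1/\Lambda$. Its other jumps are $I+O(e^{-c\Lambda(1+|\mu|)})$. Hence $\mathcal R$ and $T$ exist for large $\Lambda$, and
\begin{equation}\label{Rexp}
\mathcal R(\mu)\sim I+\sum_{k\geq1}\mathcal R_k(\mu)\Lambda^{-k}
\end{equation}
locally uniformly away from the contours. The $\mathcal R_k$ are determined recursively by \eqref{airy}, so they do not depend on $J$.

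The same estimates hold for complex $\Lambda$ in a thin sector around $\R^+$. Indeed, in each exponentially small entry the difference of $g$-functions is bounded by a constant times the modulus of its real part, and the Airy expansions hold in wider sectors than we used. So $\mathcal R$ is analytic in $\Lambda$, and \eqref{Rexp} can be differentiated in $\Lambda$ and $\mu$.

Finally, let $A=\sum_jE_{j,q+1-j}$ and $D=\diag(1,-1,\ldots,1,-1)$. From $\zeta_{q+1-j}=-\zeta_j$ and $\sigma_{q+1-j}=\sigma_j$ we get $MA=DM$. By \eqref{gdiff} the blocks $j$ and $q-j$ have the same $\xi$. So by \eqref{airy}, conjugating the series of $\Delta$ by $A$ amounts to replacing $\Lambda$ by $-\Lambda$. The recursion for the $\mathcal R_k$ then gives
\begin{equation}\label{parity}
D\mathcal R_kD=(-1)^k\mathcal R_k .
\end{equation}

\section{Proofs of Theorem~\ref{thm:genus} and Corollary~\ref{cor:ising}}\label{sec:proofs}

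\subsection{Proof of Theorem~\ref{thm:genus}}

Take the first row of $s^{-p/2}Te^{\Lambda G}$, move its lenses back to $\Gamma^\pm$, and regard it as a function of $\lam=s^q\mu$. By \eqref{ginfty}, \eqref{sigmainfty} and RH problem~\ref{rhp:T}, it belongs to $\mathcal W$ and its series is $1+O(1/z)$. By Lemma~\ref{lem:W} it equals $\psi$.

Let $\mu$ lie in a small fixed disk in the upper half-plane, away from the lenses and from the disks around $\pm2$. There
\begin{equation}\label{psiformula}
\psi_j=s^{-p/2}\varphi_j(\mu,\Lambda)e^{\Lambda g_j(\mu)},\qquad
\varphi_j=(\mathcal RM)_{1,j}=\sigma_j+O(1/\Lambda).
\end{equation}
We have $g_{q+1-j}=-g_j$. By \eqref{parity} and $MA=DM$ we also have $\varphi_{q+1-j}(\mu,\Lambda)=\varphi_j(\mu,-\Lambda)$ as formal series.

For fixed $\lam$,
\[
\partial=\frac{s}{2p\Lambda}\Big(n\Lambda\frac{\partial}{\partial\Lambda}-q\mu\frac{\partial}{\partial\mu}\Big).
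\]
The substitution $\zeta=2\cos\beta$ shows that $q\,dg_j/d\mu=C_p(\zeta_j)$. Since $C_qC_p=C_n+C_1$, it follows that $ng_j-q\mu\,dg_j/d\mu=2p\,\zeta_j$, that is, $\partial(\Lambda g_j)=s\zeta_j$. Differentiating \eqref{psiformula} repeatedly, we obtain
\[
\frac{\partial^l\psi_j}{\psi_j}=s^lF_{l,j}(\mu,\Lambda),\qquad F_{l,j}=\zeta_j^l+O(1/\Lambda).
\]
The $F_{l,j}$ are analytic in $\Lambda$ in a thin sector. They have expansions in $1/\Lambda$ that do not depend on $J$, and as formal series $F_{l,q+1-j}(\mu,\Lambda)=(-1)^lF_{l,j}(\mu,-\Lambda)$.

With $u_1=0$, the equation $Q\psi=\lam\psi$ becomes
\[
F_{q,j}+\sum_{k=1}^q(s^{-k}u_k)F_{q-k,j}=\mu,\qquad j=1,\ldots,q .
\]
This is a linear system for the $s^{-k}u_k$. Its matrix tends to the invertible Vandermonde matrix of the $\zeta_j$. So the $s^{-k}u_k$ have differentiable expansions in $1/\Lambda$ that do not depend on $J$.

By the symmetry of the $F_{l,j}$, the series of $s^{-k}u_k$ is multiplied by $(-1)^k$ when $\Lambda$ changes sign. This means that $u_{k,l}=0$ for odd $k+l$. At leading order, the monic polynomial $\zeta^q+\sum_ku_{k,0}\zeta^{q-k}-\mu$ has the roots $\zeta_1,\ldots,\zeta_q$, so it equals $C_q(\zeta)-\mu$. The last assertion follows from $C_q(\zeta)=\zeta^q-q\zeta^{q-2}+\cdots$. \qed

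\subsection{Proof of Corollary~\ref{cor:ising}}

The coupling \eqref{Jising} is positive precisely when $\beta\geq\alpha^2+\frac14$. Let $Q$ be the operator from Theorem~\ref{thm:main} with $t_3=t_5=0$. Since it is self-adjoint, we can write
\[
Q=H^2+v,\qquad H=\partial^2-u,\qquad
P=(Q^{3/4})_+=\partial^3-\tfrac32u\partial-\tfrac34u' ,
\]
where $u=-u_2/2$ and $v$ are real analytic on $\R$. We have $[H,P]=K$ with $K=\frac14u'''-\frac32uu'$. Hence
\[
[Q,P]=(2K-3v')\partial^2+(2K'-3v'')\partial+K''-2uK-v'''+\tfrac32uv' .
\]
So $[Q,P]=4$ means that $v'=\frac23K$ and $\frac13K''-uK=4$. Integrating the second equation gives
\[
u^3-\tfrac32uu''-\tfrac34(u')^2+\tfrac16u''''=8x+\mathrm{const}.
\]
By Theorem~\ref{thm:genus}, $u=2x^{1/3}(1+O(x^{-7/3}))$, with corresponding estimates for the derivatives. So the constant is zero.

Put $\kappa=(64/27)^{1/7}$, $X=\kappa x$ and $u(x)=\frac32\kappa^2U(X)$. Then $U$ solves \eqref{ising} and has the stated expansion. The function $u$ determines $v'$, and Theorem~\ref{thm:genus} fixes the constant of integration. So $u$ determines $Q$, and by Theorem~\ref{thm:main} it determines $(\alpha,\beta)$. \qed

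\end{document}
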